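\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Symmetric-Difference Degeneracy, Corners, and Adjacency Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Duron, Sylvester, and Zamaraev proved that $n$-vertex graphs of
sd-degeneracy at most $d$ have adjacency labels of $O(\sqrt{dn}\log^3 n)$ bits,
by building a signed tree model and then balancing it.
We give a self-contained proof that takes about a page, uses no trees, and yields
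$O(\sqrt{dn}\log n)$ bits.
Placing each vertex next to its near-twin gives an adjacency matrix with $O(dn)$
\emph{corners}, that is, contiguous $2\times2$ submatrices of odd sum.
In such a matrix, every row differs from one of $O(\sqrt{dn})$ reference rows on
$O(\sqrt{dn})$ intervals, and the labels follow at once.

With a short additional rank argument, we remove the last logarithm and show that
the optimal label size is $\Theta(\sqrt{dn})$ for all $1\leq d\leq n$.
The upper bounds also hold for graphs with a signed tree model of width $d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{adjacency labeling scheme} for a graph class assigns a binary string to
each vertex of each graph in the class, so that one fixed decoder can tell from two
strings whether the corresponding vertices are adjacent~\cite{KNR92}.
Bounded degeneracy provides the basic example.
If a graph can be dismantled by deleting vertices of degree at most $d$, each vertex
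can record the neighbors it has when it is deleted, at a cost of $O(d\log n)$ bits.
Having few graphs is not enough to guarantee such short labels: Hatami and
Hatami~\cite{HH22} found hereditary classes with $2^{O(n\log n)}$ graphs on $n$
vertices that need labels of polynomial size.

To reach dense graphs, one can delete vertices that resemble another vertex.
Call distinct vertices $u,v$ \emph{$d$-twins} if their neighborhoods differ in at most
$d$ vertices other than $u$ and $v$.
A graph has \emph{sd-degeneracy} at most $d$ if it can be reduced to one vertex by
repeatedly deleting a vertex that has a $d$-twin in the current graph.
This parameter is due to Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ24}.
It relaxes the \emph{symmetric difference} of~\cite{ACLZ15}, and has since been used
for shortest paths and matrix multiplication~\cite{BGKM26,BDPST26}.

The main theorem of~\cite{BDSZ24} (Theorem~1.2 in the arXiv version) states that
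sd-degeneracy at most $d$ allows labels of $O(\sqrt{dn}\log^3 n)$ bits.
Its proof first encodes the graph by a \emph{signed tree model}, a binary tree
with a non-crossing family of positive and negative pairs of nodes.
The pairs are then moved to a balanced tree.
This creates conflicts of signs that must be resolved, and one has to verify that
the new pairs do not cross and still define the same graph.
Finally, the number of pairs is turned into a degeneracy bound, and labels are read
along root-to-leaf paths.
We know of no other proof in the literature.

\medskip
\textbf{Our contribution.}
We prove that theorem, with a better bound, by working directly on the adjacency
matrix.

\begin{theorem}\label{thm:main}
For every $d\geq1$, the $n$-vertex graphs of sd-degeneracy at most $d$ have an
adjacency labeling scheme with labels of $O(\sqrt{dn}\log n)$ bits.
\end{theorem}

The proof tracks one quantity, the number of contiguous $2\times2$ submatrices of odd
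sum, which we call \emph{corners}.
Duplicating a row or a column creates no corner, and changing an entry creates at
most four.
Running the deletions backwards therefore gives an adjacency matrix with $O(dn)$
corners.
We cut it into $O(\sqrt{dn})$ horizontal strips with $O(\sqrt{dn})$ corners each.
A vertex records how its row differs from the top row of its strip, and records its
own entry in the top row of every strip.
Nothing else is needed.

The same strips also close the polylogarithmic gap left in~\cite{BDSZ24}, where a
lower bound of $\Omega(\sqrt n)$ is shown for $d=1$.

\begin{theorem}\label{thm:tight}
For $1\leq d\leq n$, the optimal size of adjacency labels for $n$-vertex graphs of
sd-degeneracy at most $d$ is $\Theta(\sqrt{dn})$.
\end{theorem}

The scheme of~\cite{BDSZ24} applies to all graphs with a signed tree model of small
width, and we retain this generality.

\begin{theorem}\label{thm:stm}
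For every $d\geq1$, the $n$-vertex graphs with a signed tree model of width at most
$d$ have an adjacency labeling scheme with labels of $O(\sqrt{dn})$ bits.
\end{theorem}

All hidden constants are absolute.
The two hardness results of~\cite{BDSZ24} are independent of the labeling theorem,
and we do not revisit them.

Several of our ingredients have appeared before.
Corners come from twin-width~\cite{BKTW22}, where the two checkerboard patterns are
counted as well, and they were used for compact representations in~\cite{PSZ22}.
Our rank bound is akin to a lemma of Przybyszewski~\cite{Prz23} on matrices whose
corners lie in few rows.
Our vertex order is the leaf order of the tree in~\cite[Lemma~3.1]{BDSZ24}.
Bonnet, Geniet, Kim, and Moon~\cite{BGKM26} turn a signed tree model into a partition
of the 1-entries into few rectangles, and deduce that the matrix has a sparse
discrete derivative; Kozma, Lee, and Opler~\cite{KLO26} use this sparsity for
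twin-ordered matrices.
Thus the existence of an order with $O(dn)$ corners already follows
from~\cite{BDSZ24,BGKM26}, and what we add is a direct induction that bypasses both
constructions.
Describing a row by the places where it changes value is standard in labeling
schemes; see, e.g.,~\cite{Alon24}.
Lastly, Abboud, Gawrychowski, Mozes, and Weimann~\cite[Lemma~6.3]{AGMW18} use a
division into blocks to prove a $\Theta(\sqrt n)$ bound on labels for the dominance
sums arising from unit-Monge matrices.
This is the closest precedent for Proposition~\ref{prop:tight}, and combining it
with~\cite{BDSZ24,BGKM26} should give another, longer, route to our upper bounds.
None of these results is used below.

\medskip
\textbf{Organization.}
After the notation of Section~\ref{sec:prelim}, the entire proof of
Theorem~\ref{thm:main} is in Sections~\ref{sec:corners} and~\ref{sec:strips}.
The last two sections are complements: Section~\ref{sec:tight} establishes
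Theorem~\ref{thm:tight}, and Section~\ref{sec:stm} establishes Theorem~\ref{thm:stm}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and an \emph{interval} is a set of consecutive
integers.
Graphs are finite and simple.
In recursive form, a graph $G$ has sd-degeneracy at most $d$ if it has a single
vertex, or if it has $d$-twins $u,v$ such that $G-v$ has sd-degeneracy at most $d$.

All vectors and matrices are over $\mathbb F_2$, and to \emph{flip} an entry is to
add $1$ to it.
We write $M_i$ for row $i$ of $M$, and $M[I,J]$ for the submatrix with rows $I$ and
columns $J$.
Each ordering of the vertices of an $n$-vertex graph identifies them with $[n]$ and
gives an \emph{adjacency matrix}, which is symmetric with zero diagonal.

Our labels are lists of binary strings.
We separate the strings by commas and spend two bits per symbol, so that the decoder
can parse a label with no further information.

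\section{Orders with few corners}\label{sec:corners}

A \emph{corner} of a matrix $M$ is a pair $(i,j)$ such that the following four
entries exist and satisfy
\[
  M[i,j]+M[i+1,j]+M[i,j+1]+M[i+1,j+1]=1.
\]
Say that a vector $x$ \emph{switches at $j$} if $x[j]\neq x[j+1]$.
Then $(i,j)$ is a corner exactly when $M_i+M_{i+1}$ switches at $j$.

\begin{lemma}\label{lem:corners}
Every $n$-vertex graph $G$ of sd-degeneracy at most $d$ has an adjacency matrix with
at most $8(d+1)n$ corners.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
Let $u,v$ be $d$-twins such that $G-v$ has sd-degeneracy at most $d$, and take an
adjacency matrix of $G-v$ with at most $8(d+1)(n-1)$ corners.

Insert a copy of the row of $u$ right after that row.
The number of corners is unchanged, since two equal rows form no corner and the other
pairs of consecutive rows are as before.
Do the same with the column of $u$, and assign the new row and column to $v$.
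In the resulting matrix, $v$ is non-adjacent to $u$ and has the same neighbors as $u$.

To obtain an adjacency matrix of $G$, we correct the adjacency of $v$ to at most $d$
vertices outside $\{u,v\}$, and possibly to $u$.
This flips at most $2(d+1)$ entries.
Each entry lies in at most four contiguous $2\times2$ submatrices, so at most
$8(d+1)$ corners are created.
\end{proof}

\section{Cutting the matrix into strips}\label{sec:strips}

A corner $(i,j)$ is \emph{inside} an interval $I$ of rows if both $i$ and $i+1$ belong
to $I$.
From now on, $k$ is a positive integer.

\begin{observation}\label{obs:strips}
If a matrix has at most $k^2$ corners, its rows can be partitioned into intervals
$I_1,\ldots,I_q$, with $q\leq k+1$, each having fewer than $k$ corners inside.
\end{observation}
\begin{proof}
List the corners $(i,j)$ by non-decreasing $i$ and mark every $k$-th one.
For each of the at most $k$ marked corners $(i,j)$, cut between rows $i$ and $i+1$.
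The corners inside a resulting interval are consecutive in the list, and none of them
is marked.
\end{proof}

\begin{proposition}\label{prop:labels}
The $n$-vertex graphs having an adjacency matrix with at most $k^2$ corners have an
adjacency labeling scheme with labels of $O(k\log n)$ bits.
\end{proposition}
\begin{proof}
Let $M$ be such a matrix, take $I_1,\ldots,I_q$ from Observation~\ref{obs:strips},
and let $s_a:=\min I_a$.
For $u\in I_a$, set
\[
  \delta_u:=M_u+M_{s_a}=\sum_{s_a\leq i<u}(M_i+M_{i+1}).
\]
If $\delta_u$ switches at $j$, then so does one of the summands, which gives a corner
$(i,j)$ inside $I_a$.
Hence $\delta_u$ switches fewer than $k$ times.
The label of $u$ consists of
\begin{itemize}
\item the integers $u$ and $a$,
\item the vector $\delta_u$, given by its first entry and the positions where it
      switches, and
\item the $q$ bits $M[s_1,u],\ldots,M[s_q,u]$.
\end{itemize}
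This takes $O(k\log n)$ bits.
Given the labels of $u\in I_a$ and of $v$, the decoder reads $a$ and $\delta_u$ in the
first, reads $v$ and $M[s_a,v]$ in the second, and outputs
$\delta_u[v]+M[s_a,v]=M[u,v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:corners}, we can apply Proposition~\ref{prop:labels} with
$k:=\lceil\sqrt{8(d+1)n}\,\rceil$.
\end{proof}

The labels are computable in polynomial time once a deletion order is given.

\section{The optimal label size}\label{sec:tight}

The logarithm in Proposition~\ref{prop:labels} comes from writing down column indices.
To avoid this, we cut the columns like the rows and factor each block.

\begin{lemma}\label{lem:rank}
A matrix $M$ with $c$ corners has rank at most $c+2$.
\end{lemma}
\begin{proof}
If no corner has first coordinate $i$, then $M_i+M_{i+1}$ is a constant vector.
So, by induction from top to bottom, every row is in the span of the all-ones vector,
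the first row, and the at most $c$ rows $M_{i+1}$ for which some $(i,j)$ is a corner.
\end{proof}

\begin{proposition}\label{prop:tight}
The graphs having an adjacency matrix with at most $k^2$ corners have an adjacency
labeling scheme with labels of at most $18k+10$ bits.
\end{proposition}
\begin{proof}
Let $M$ be such a matrix and take $I_1,\ldots,I_q$ from
Observation~\ref{obs:strips}.
For $a,b\in[q]$, let $r_{ab}$ be the rank of $M[I_a,I_b]$; since $M$ is symmetric,
$r_{ab}=r_{ba}$.
For fixed $a$, the corners of the blocks $M[I_a,I_1],\ldots,M[I_a,I_q]$ are distinct
corners of $M$ inside $I_a$.
Lemma~\ref{lem:rank} thus gives
\[
  \sum_{b\in[q]}r_{ab}\leq(k-1)+2q\leq3k+1.
\]
For all $a,b\in[q]$, fix a factorization $M[I_a,I_b]=X_{ab}Y_{ab}$ in which $X_{ab}$
has $r_{ab}$ columns and $Y_{ab}$ has $r_{ab}$ rows.
The label of $u\in I_a$ consists of $a$ in unary and, for each $b\in[q]$, the row of
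$X_{ab}$ and the column of $Y_{ba}$ indexed by $u$.
Including commas, it has at most $q+2(3k+1)+2q\leq9k+5$ symbols.

For $u\in I_a$ and $v\in I_b$, the decoder reads $a$ and $b$, finds row $u$ of
$X_{ab}$ in the first label and column $v$ of $Y_{ab}$ in the second, and outputs
their inner product, which is $M[u,v]$.
\end{proof}

For the lower bound, we adapt the interpolation of~\cite[Proposition~1.1]{BDSZ24},
changing $d$ neighbors at a time instead of one.

\begin{proposition}\label{prop:lower}
Let $1\leq d\leq n$ and $t:=\lfloor\sqrt{dn}/4\rfloor$.
Every adjacency labeling scheme for the $n$-vertex graphs of sd-degeneracy at most $d$
uses a label of at least $t/2-1$ bits.
\end{proposition}
\begin{proof}
We may assume $t\geq1$.
Let $H$ be any of the $2^{t^2}$ bipartite graphs with sides
$X=\{x_1,\ldots,x_t\}$ and $\{y_1,\ldots,y_t\}$.
Form a sequence of subsets of $X$ that visits the neighborhoods
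$N_H(y_1),\ldots,N_H(y_t)$ and then $\emptyset$, going from each of these sets to the
next in $\lceil t/d\rceil$ steps that each change at most $d$ elements.
Starting from the independent set $X$, add one vertex per term of the sequence, with
that term as its neighborhood.
The resulting graph contains $H$ as an induced subgraph, and its number of vertices is
\[
  t+t\lceil t/d\rceil+1\leq3t+t^2/d\leq 3n/4+n/16\leq n.
\]
Pad it to $n$ vertices with isolated ones.
Each vertex of the sequence but the last is a $d$-twin of its successor, and deleting
these vertices in order leaves an edgeless graph.
So the sd-degeneracy is at most $d$.

The labels of $x_1,\ldots,x_t,y_1,\ldots,y_t$ determine $H$.
There are fewer than $2^{\ell+1}$ strings of at most $\ell$ bits, so a scheme with
such labels satisfies $2t(\ell+1)\geq t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For the upper bound, combine Lemma~\ref{lem:corners} with
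Proposition~\ref{prop:tight} for $k:=\lceil\sqrt{8(d+1)n}\,\rceil$.
The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

If the vertices of a graph are required to have distinct labels, appending their
indices adds $O(\log n)$ bits and does not affect the theorem.

\section{Signed tree models have few corners}\label{sec:stm}

We recall the definition from~\cite{BDSZ24}.
Let $T$ be a rooted tree with leaf set $V(G)$ in which every internal node has two
children; a node counts as its own ancestor.
An unordered pair of nodes is \emph{above} another if they can be written $xy$ and
$x'y'$, respectively, with $x$ an ancestor of $x'$ and $y$ an ancestor of $y'$.
Two pairs \emph{cross} if they can be written $xy$ and $x'y'$ with $x$ a strict
ancestor of $x'$ and $y'$ a strict ancestor of $y$.
Let $A$ and $B$ be disjoint sets of pairs of incomparable nodes such that no two pairs
of $A\cup B$ cross.
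Then $(T,A,B)$ is a \emph{signed tree model} of $G$ if two leaves $u,v$ are adjacent
exactly when there is $e\in B$ above $uv$ for which no $f\in A$ is both below $e$ and
above $uv$.
Its \emph{width} is the degeneracy of the graph $(V(T),A\cup B)$.

As in~\cite{BGKM26}, we view the pairs as a laminar family of rectangles.

\begin{lemma}\label{lem:stm}
If $(T,A,B)$ is a signed tree model of $G$, then $G$ has an adjacency matrix with at
most $8|A\cup B|$ corners.
\end{lemma}
\begin{proof}
Order the leaves from left to right, and let $M$ be the corresponding adjacency
matrix.
The leaves below a node $x$ form an interval $L_x$, and distinct nodes give distinct
intervals.
To each $xy\in A\cup B$ associate the two disjoint rectangles $L_x\times L_y$ and
$L_y\times L_x$, with value $0$ if $xy\in A$ and value $1$ if $xy\in B$.
If two rectangles $L_x\times L_y$ and $L_{x'}\times L_{y'}$ meet, then $x,x'$ are
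comparable and so are $y,y'$.
As the pairs do not cross, one rectangle contains the other.
Hence each entry of $M$ is the value of the smallest rectangle containing it, or $0$
if there is none.

We can therefore obtain $M$ from the zero matrix by filling the rectangles with their
values, in order of non-increasing area.
When the turn of a rectangle $I\times J$ comes, every earlier rectangle contains it or
avoids it, so the current matrix is constant on it.
Filling it thus does nothing or flips all its entries.
In the latter case, the number of flipped entries in $\{i,i+1\}\times\{j,j+1\}$ is
$|\{i,i+1\}\cap I|\cdot|\{j,j+1\}\cap J|$.
This is odd only if both factors equal $1$, which leaves at most two choices for each
of $i$ and $j$.
So each of the $2|A\cup B|$ rectangles creates at most four corners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stm}]
The tree has $2n-1$ nodes, so a model of width at most $d$ has at most $2dn$ pairs.
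By Lemma~\ref{lem:stm}, we can apply Proposition~\ref{prop:tight} with
$k:=\lceil4\sqrt{dn}\,\rceil$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGMW18}
A.~Abboud, P.~Gawrychowski, S.~Mozes, and O.~Weimann.
Near-optimal compression for the planar graph metric.
In \emph{SODA}, 2018. arXiv:1703.04814.

\bibitem{Alon24}
N.~Alon.
Implicit representation of sparse hereditary families.
\emph{Discrete \& Computational Geometry}, 72, 2024.

\bibitem{ACLZ15}
A.~Atminas, A.~Collins, V.~Lozin, and V.~Zamaraev.
Implicit representations and factorial properties of graphs.
\emph{Discrete Mathematics}, 338(2), 2015.

\bibitem{BDPST26}
\'E.~Bonnet, J.~Duron, M.~Pilipczuk, M.~Soko{\l}owski, and S.~Toru\'nczyk.
Time-optimal APSP and matrix multiplication in classes of linear neighborhood
complexity.
arXiv:2608.25212, 2026.

\bibitem{BDSZ24}
\'E.~Bonnet, J.~Duron, J.~Sylvester, and V.~Zamaraev.
Symmetric-difference (degeneracy) and signed tree models.
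In \emph{MFCS}, LIPIcs 306, article 32, 2024. arXiv:2405.09011.

\bibitem{BGKM26}
\'E.~Bonnet, C.~Geniet, E.~J.~Kim, and S.~Moon.
Fast shortest path in graphs with sparse signed tree models and applications.
In \emph{ICALP}, LIPIcs 374, article 40, 2026. arXiv:2602.16605.

\bibitem{BKTW22}
\'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{Journal of the ACM}, 69(1), 2022. arXiv:2004.14789.

\bibitem{HH22}
H.~Hatami and P.~Hatami.
The implicit graph conjecture is false.
In \emph{FOCS}, 2022.

\bibitem{KNR92}
S.~Kannan, M.~Naor, and S.~Rudich.
Implicit representation of graphs.
\emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.

\bibitem{KLO26}
L.~Kozma, J.~Lee, and M.~Opler.
Fast and simple multiplication of bounded twin-width matrices.
arXiv:2602.20023, 2026.

\bibitem{PSZ22}
M.~Pilipczuk, M.~Soko{\l}owski, and A.~Zych-Pawlewicz.
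Compact representation for matrices of bounded twin-width.
In \emph{STACS}, 2022. arXiv:2110.08106.

\bibitem{Prz23}
W.~Przybyszewski.
Distal combinatorial tools for graphs of bounded twin-width.
In \emph{LICS}, 2023. arXiv:2202.04006.

\end{thebibliography}

\end{document}
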